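\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\F}{\mathcal{F}}

\title[Non-simplicity of groups of holomorphic automorphisms]{Non-simplicity of groups of holomorphic automorphisms of affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the identity component of the holomorphic automorphism group of the smooth affine quadric surface is neither simple nor perfect. The same holds for every smooth Danielewski surface of degree at least two, for the volume-preserving groups of these surfaces, and for the group of automorphisms of $\C^2$ of Jacobian $1$ that fix a point. In each case the abelianisation has the cardinality of the continuum. The volume-preserving groups are not generated by their holomorphic flows.
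\end{abstract}
\maketitle

\section{Introduction}
The group $\SAut(\A^2_\C)$ of polynomial automorphisms of the plane of Jacobian $1$ is not simple, by a theorem of Danilov \cite{Dan}; see also \cite{FurLam}, and \cite{CanLam} for the Cremona group. Blanc showed that its H\'enon elements have closed conjugacy classes \cite{Bla16}, and later that its non-trivial normal subgroups are all dense \cite{Bla24}.

In this article we ask whether this rigidity survives when transcendental automorphisms are allowed. For a complex manifold $X$, we denote by $\Aut(X)$ the group of its \emph{holomorphic} automorphisms, with the compact-open topology. The algebraic proofs rely on the degree and on an action on a tree or a hyperbolic space, and these are no longer available. Moreover, Anders\'en--Lempert theory \cite{AL,FK} shows that $\Aut(X)$ is often very flexible. This is the case for the Danielewski surfaces
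$$X=\{(x,y,z)\in\C^3\mid xy=p(z)\},$$
where $p$ is a polynomial with simple roots, since they have the density property \cite{KK}. For $\deg p=1$ we get the plane, and for $\deg p=2$ the affine quadric $\mathrm{SL}_2(\C)/\C^*$. We write $\Aut_\omega(X)$ for the subgroup preserving the volume form $\omega=dx\wedge dz/x$.

Let $\mathcal{A}$ be the quotient of $\Z^\N$ by the subgroup of bounded sequences. It is a torsion-free abelian group. A \emph{first integral} of $g\in\Aut(X)$ is a non-constant holomorphic function $f$ such that $f\circ g=f$.

\begin{theorem}\label{Thm:Dan}
Suppose that $\deg p\ge 2$, and let $G$ be the identity component of $\Aut(X)$ or of $\Aut_\omega(X)$.
\begin{enumerate}[$(1)$]
\item There is a non-trivial homomorphism $\Phi\colon G\to\mathcal{A}$ that vanishes on every element having a first integral. In particular, $G$ is neither simple nor perfect.
\item The subgroup generated by all commutators and all elements having a first integral is meagre in $G$, and its index is $2^{\aleph_0}$.
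\item A generic element of $G$ is not a finite product of time-one maps of complete holomorphic vector fields of divergence zero.
\end{enumerate}
\end{theorem}

The proof uses a compact subset of $X$ that no automorphism can move off itself. In the plane, a marked point plays the same role.

\begin{theorem}\label{Thm:Plane}
Let $G$ be the group of holomorphic automorphisms of $\C^2$ of Jacobian $1$ that fix the origin. Then the three assertions of Theorem~$\ref{Thm:Dan}$ hold for $G$, the vector fields in $(3)$ being required to vanish at the origin.
\end{theorem}

\begin{remark}
The overshears $(x,z)\mapsto(x,ze^{xa(x)}+xb(x))$, together with their analogues fixing $y$, generate a dense subgroup of the path component of the identity in $\Aut(X)$ \cite{KL}. They all have a first integral. The homomorphism $\Phi$ is therefore discontinuous, and, as in the polynomial case, the normal subgroup that we find is invisible to approximation.
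\end{remark}

\begin{remark}
It is known that various explicit families of automorphisms generate proper subgroups: see \cite{And,AL} for $\C^n$, \cite{AKL} for Danielewski surfaces, and the recent work \cite{LZ} for $(\C^*)^n$. These families are written in fixed coordinates and are not stable under conjugation, so those results do not produce normal subgroups. Theorem~\ref{Thm:Dan} allows conjugation by arbitrary automorphisms.

Our method says nothing about the full groups $\Aut(\C^2)$ and $\Aut_\omega(\C^2)$. We also do not decide whether the flows that do not preserve $\omega$ all lie in the kernel of $\Phi$.
\end{remark}

The starting point is the argument of \cite[Proposition 3.3 and Corollary 3.4]{Bla16}: a degenerating family of coordinate systems cannot approach both indeterminacy points of a H\'enon map. Section~\ref{Sec:Trap} proves an analytic substitute for this, valid for functions of arbitrary growth. In Section~\ref{Sec:Walls} we deduce that translates of long H\'enon words behave like segments of a tree, and we count them with signs at a sequence of larger and larger scales. Counting a word against its inverse is the idea of Brooks \cite{Bro}, developed by Bestvina and Fujiwara \cite{BF}. Chains of thick walls are used as in \cite{PSZ}. The use of a sequence of quasimorphisms to disprove simplicity comes from surface dynamics \cite{CHMSS}.

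\section{Preliminaries}
In the sequel $p$ is monic of degree $k\ge1$, and $p(z)=z$ if $k=1$. The letter $C$ denotes a positive constant that depends only on $p$ and may change from line to line. We define $J_g$ by $g^*\omega=J_g\omega$, and we put
$$\Gamma=\Aut(X)\ \text{ if }k\ge2,\qquad \Gamma=\{g\in\Aut(\C^2)\mid g(0)=0,\ |J_g(0)|=1\}\ \text{ if }k=1.$$
This is a Polish group. Volumes are computed with $\omega\wedge\overline\omega$. We abbreviate ``plurisubharmonic'' to psh.

\subsection{Boxes}
\begin{notation}
The map $\pi=(x,y)\colon X\to\C^2$ is finite, of degree $k$. We write
$$B(s,t)=\{|x|\le e^s,\ |y|\le e^t\}\subset X,\qquad B(s)=B(s,s).$$
For a holomorphic function $f$ and a compact set $S$, we put $\mu(f,S)=\log\max_S|f|$. The set of non-constant holomorphic functions on $X$ is denoted by $\F$.
\end{notation}

Let $\varpi\colon X\to\C^2$ be a finite holomorphic map and let $v$ be psh on the preimage of a domain. The maximum $v^*$ of $v$ along the fibres is psh. So is its sum $v_*$ along the fibres, counted with multiplicity. Applying Hadamard's theorem to $v^*$, we obtain:

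\smallskip
{\it The maximum of $v$ over the bidisc of radii $(e^s,e^t)$ is attained over the distinguished boundary, and is a convex non-decreasing function of $(s,t)$.}
\smallskip

\noindent If $v=\log|f|$ with $f\in\F$, this maximum increases strictly when both $s$ and $t$ do. Unless another map is specified, $v^*$ and $v_*$ refer to $\varpi=\pi$.

\subsection{A compact set that cannot be displaced}
\begin{lemma}\label{Lem:Anchor}
There is a connected compact set $\Sigma\subset X$ such that, for each $g\in\Gamma$,
$$g(\Sigma)\cap\Sigma\neq\emptyset\quad\text{and}\quad\max_\Sigma|J_g|\ge1/C.$$
\end{lemma}
\begin{proof}
If $k=1$, take $\Sigma=\{0\}$. If $k\ge 2$, join the roots of $p$ by a simple arc, and let $\Sigma$ be the set of points over this arc with $|x|=|y|$. It is a chain of $k-1$ spheres. These form a basis of $H_2(X,\Z)$, and the intersection form is the negative definite form of type $A_{k-1}$. Each $g$ acts by an isometry of this lattice. The image of one sphere thus has non-zero intersection number with some sphere of the chain, which gives the first assertion.

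The periods of $\omega$ on the spheres are $2\pi i$ times differences of roots, so they are non-zero. The lattice has finitely many isometries. Hence the period vector of $g^*\omega$ belongs to a finite set of non-zero vectors, which gives the second assertion.
\end{proof}

We fix $K=B(\sigma_0)$, with $\sigma_0$ so large that $\Sigma$ lies in the interior of $K$ and that $B(s)$ has connected interior for $s\ge\sigma_0$. The mean value inequality for $|J_g|^2$ gives $\vol(g(K))\ge 1/C$. We then fix $\sigma_1\ge\sigma_0+3$, sufficiently large in terms of $p$. In particular,
\begin{equation}\label{Eq:Vol}
\vol(g(K))>2e^{-\sigma_1}\quad\text{for each }g\in\Gamma.
\end{equation}

\begin{lemma}\label{Lem:NoShrink}
There is a constant $C_2\ge2$ such that the following holds. If $g\in\Gamma$ maps $B(t_1,t_2)$ into $B(s)$, where $t_1,t_2,s\ge\sigma_1$, then $\max(t_1,t_2)\le C_2s$.
\end{lemma}
\begin{proof}
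By symmetry it suffices to bound $t_1$. The vector field $V=y\partial_z+p'(z)\partial_x$ vanishes nowhere on $X$. Its flow preserves $y$, and $x$ is a polynomial of degree at most $k$ in the time. An orbit starting in $\Sigma$ therefore stays in $B(t_1,t_2)$ for complex times of modulus at most $e^{t_1/k}/C$.

The three components of $g$ are bounded by $e^{Cs}$ on this box. By Cauchy's estimates, on $\Sigma$ their first derivatives are at most $e^{Cs}$, and their derivatives along $V$ are at most $e^{Cs-t_1/k}$. As $\omega$ is the restriction of a polynomial form on $\C^3$, we get $|J_g|\le e^{Cs-t_1/k}$ on $\Sigma$. We conclude by Lemma~\ref{Lem:Anchor}.
\end{proof}

\subsection{A Harnack inequality at large scale}
\begin{lemma}\label{Lem:Harnack}
There is a constant $C_1$ such that the following holds. If $\sigma\ge\sigma_1$ and $v\le0$ is psh on the interior of $B(2\sigma)$, then
$$v\ \ge\ v_*\circ\pi\ \ge\ C_1\sup_{B(\sigma)}v$$
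on $B(\sigma)$, outside a set of volume at most $e^{-\sigma}$.
\end{lemma}
\begin{proof}
The first inequality holds because $v\le0$. For the second, we may assume that $\sup_{B(\sigma)}v=-1$. By convexity, $\sup_Kv\ge-2$. The non-positive psh functions on the interior of $B(\sigma_0+1)$ with this property are bounded in $L^1(K)$. Hence $v_*(w_0)\ge-C$ for some $w_0\in\pi(K)$.

Let $A\subset B(\sigma)$ be a compact set of volume greater than $e^{-\sigma}$. It suffices to show that $\sup_{\pi(A)}v_*\ge-C$. We have $\omega=dx\wedge dy/p'(z)$, and for small $\eta$ the part of $B(\sigma)$ where $|p'(z)|<\eta$ has volume at most $C\sigma\eta^{2/k}$. So $\pi(A)$ has Lebesgue measure at least $e^{-C\sigma}$. By integration in polar coordinates, some complex line through $w_0$ meets $\pi(A)$ in a set $E$ of area at least $e^{-C\sigma}$.

In this line, take the disc of centre $w_0$ and radius $e^{2\sigma}/2$. Let $U\ge 0$ be the Green potential in this disc of the normalised area measure of $E$. Then $U\le C\sigma$ everywhere. Moreover $U(w_0)\ge\sigma/2$, since $E$ lies within distance $3e^\sigma$ of $w_0$. The maximum principle gives $v_*\le(\sup_Ev_*)\,U/(C\sigma)$ on the disc. Evaluating at $w_0$ yields the result.
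\end{proof}

\begin{corollary}\label{Cor:Schwarz}
There is a constant $C_3$ such that, for $\sigma\ge\sigma_1$, $s\ge4\sigma$ and $f\in\F$, the following hold, where $\mu^+=\max(\mu,0)$.
\begin{enumerate}[$(1)$]
\item For $a,a'\in B(\sigma)$, we have $\log|f(a)-f(a')|\le\mu(f,B(s))+\log2-s/C_3$.
\item If $A\subset B(\sigma)$ is compact of volume greater than $e^{-\sigma}$, then
$$\mu^+(f,B(\sigma))\le\mu^+(f,A)+C_3\frac{\sigma}{s}\,\mu^+(f,B(s)).$$
\end{enumerate}
\end{corollary}
\begin{proof}
$(1)$ Put $v=\log|f-f(a')|-\mu(f,B(s))-\log2$. Then $e^{v_*}$ is the modulus of a holomorphic function which is bounded by $1$ on $\pi(B(s))$ and vanishes at $\pi(a')$. By the Schwarz lemma, $v_*\le-s/2$ on $\pi(B(\sigma))$. Lemma~\ref{Lem:Harnack} gives $C_1\sup_{B(\sigma)}v\le-s/2$.

$(2)$ The function $M(t)=\mu^+(f,B(t))$ is convex and non-negative. Lemma~\ref{Lem:Harnack}, applied to $\log^+|f|-M(2\sigma)$, gives
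$$M(2\sigma)\le\mu^+(f,A)+C_1\big(M(2\sigma)-M(\sigma)\big).$$
By convexity, the last difference is at most $2\sigma M(s)/s$.
\end{proof}

\section{Trapping a box between two functions}\label{Sec:Trap}
Consider a function that is bounded by some constant on a long horizontal tube, but not on a much smaller central box. We show that, inside the corresponding sublevel set, escaping in the vertical direction is detected by a bounded psh function. No assumption on the growth of the function is needed. The construction is that of an auxiliary function, as in transcendence theory.

\begin{lemma}\label{Lem:Psi}
Let $0<\theta<1/100$, $\sigma\ge\sigma_1$ and $s\ge\sigma/\theta$. Let $f\in\F$ and $A\in\mathbb{R}$ satisfy
$$\mu(f,B(s,2\sigma))\le A<\mu(f,B(\theta s)).$$
Then there is a psh function $\psi\le0$ on a neighbourhood of $\{|f|\le e^A\}\cap B(s/2)$ such that
$$\psi=-s/8\ \text{ where }|y|\ge e^{s/4},\qquad\sup_{B(\sigma)}\psi\ge-C\sqrt\theta\,s.$$
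\end{lemma}
\begin{proof}
$(a)$ \emph{Bounded functions on the sublevel set.} Choose a point $b$ with $|x(b)|=|y(b)|=e^{\theta s}$ and $|f(b)|>e^A$, and put $x_0=x(b)$. The open set
$$Z=\{|f|<|f(b)|,\ |x|<e^s,\ |y|<e^s\}$$
is Stein. Let $Z'\Subset Z$ be an open neighbourhood of $\{|f|\le e^A\}\cap B(s-1)$. It contains $B(s-1,2\sigma)$.

The curve $\ell=\{x=x_0\}$ is a copy of $\C$ with coordinate $z$. Let $z_0$ be a root of $p$, and let $\ell_0$ be the component of $\ell\cap Z$ that contains it. This component is bounded, and it is simply connected by the maximum principle. It omits $z(b)$, and $|z(b)|\le Ce^{2\theta s}$. By Koebe's theorem, a Riemann map $\varphi$ from $\ell_0$ to the unit disc with $\varphi(z_0)=0$ satisfies $|\varphi'(z_0)|\ge e^{-3\theta s}$.

The restriction map $\mathcal{O}(Z)\to\mathcal{O}(\ell\cap Z)$ is surjective by Cartan's Theorem B, so it is open. Hence there are a constant $C_Z\ge1$ and functions $G_j\in\mathcal{O}(Z)$, for $j\ge0$, such that $G_j=\varphi^j$ on $\ell_0$ and $|G_j|\le C_Z$ on $Z'$. The constant $C_Z$ depends on $f$, but not on $j$.

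$(b)$ \emph{The auxiliary function.} Let $m$ be a large integer, and put
$$I=\lceil\sqrt\theta\,m\rceil,\quad J=\lceil3km/\sqrt\theta\,\rceil,\quad\Lambda=IJC_Z,\quad\eta=e^{-2sI-3\theta sJ}.$$
For $c\in\C^{IJ}$, define
$$G_c=\sum_{0\le i<I,\ 0\le j<J}c_{ij}\Big(\frac{x-x_0}{2e^s}\Big)^iG_j.$$
Then $|G_c|\le\Lambda\|c\|$ on $Z'$.

The bidisc $\Delta=\{|x-x_0|\le1,\ |z-z_0|\le1\}$ is contained in $B(\theta s+1,0)\subset Z'$. Let $Tc\in\C^{IJ}$ be the vector of Taylor coefficients of $G_c$ at the monomials $(x-x_0)^i(z-z_0)^j$, for $i<I$ and $j<J$. Cauchy's estimates give $\|T\|\le\Lambda$. In the lexicographic order, $T$ is triangular, with diagonal entries $(2e^s)^{-i}\varphi'(z_0)^j$ of modulus at least $\eta$. So $|\det T|\ge\eta^{IJ}$, and at least half of the singular values of $T$ are at least $\eta^2/\Lambda$. There is thus a subspace of dimension at least $IJ/2>km^2$ on which $\|Tc\|\ge\eta^2\|c\|/\Lambda$.

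Vanishing to order $m$ at the $k$ points of $\pi^{-1}(0)$ imposes at most $km^2$ linear conditions. We choose a unit vector $c$ in the above subspace for which $G_c$ satisfies them. Then $\max_\Delta|G_c|\ge\eta^2/\Lambda^2$. The function
$$\gamma=\frac1m\log\frac{|G_c|}{\Lambda}$$
is psh and non-positive on $Z'$. As $\log\Lambda=O(\log m)$, for $m$ large it satisfies $\sup_\Delta\gamma\ge-C\sqrt\theta\,s$. Convexity in the first radius, between $0$ and $s-1$, then gives
\begin{equation}\label{Eq:GammaLow}
\sup_{B(0,0)}\gamma\ge2\sup_{B(\theta s+1,0)}\gamma\ge-C\sqrt\theta\,s.
\end{equation}
The map $\pi$ is \'etale over the origin, so $\gamma^*$ has Lelong number at least $1$ there. The Schwarz lemma yields
\begin{equation}\label{Eq:GammaUp}
\gamma\le\log\max(e^{1-s}|x|,|y|)\quad\text{on }B(s-1,0).
\end{equation}

$(c)$ \emph{Conclusion.} On $Z'\cap\{|x|<e^{3s/5}\}$, we define
$$\psi=\begin{cases}\max\big(\gamma-\tfrac12\log|y|,\,-s/8\big)&\text{if }|y|\ge e^{-s/3},\\ -s/8&\text{if }|y|\le e^{-s/3}.\end{cases}$$
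By \eqref{Eq:GammaUp}, we have $\gamma\le\log\max(e^{-s/3},|y|)$ at the points of this set where $|y|\le1$. Hence $\psi$ equals $-s/8$ near $|y|=e^{-s/3}$, and is psh. The same inequality shows that $\psi\le0$, and that $\psi\ge\gamma$ on $B(0,0)$. Finally $\psi=-s/8$ where $|y|\ge e^{s/4}$, because $\gamma\le 0$. The lower bound is \eqref{Eq:GammaLow}.
\end{proof}

\begin{proposition}\label{Prop:Trap}
There is a constant $0<\theta<1/100$, depending only on $p$, with the following property. Let $\sigma,\tau\ge\sigma_1$, $s\ge\sigma/\theta$ and $t_1,t_2\ge2\tau$. Let $f_1,f_2\in\F$ and $A_1,A_2\in\mathbb{R}$ satisfy
$$\mu(f_1,B(s,2\sigma))\le A_1<\mu(f_1,B(\theta s)),\qquad\mu(f_2,B(2\sigma,s))\le A_2<\mu(f_2,B(\theta s)).$$
Let $g\in\Aut(X)$ be such that $\vol\big(B(\sigma)\cap g(B(\tau))\big)>2e^{-\sigma}$ and
$$\mu\big(f_i,g(B(t_1,t_2))\big)\le A_i\quad\text{for }i=1,2.$$
Then $g(B(t_1-3,t_2-3))\subset B(s/4)$.
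\end{proposition}
\begin{proof}
Lemma~\ref{Lem:Psi} gives a function $\psi_1$ for $f_1$ and, exchanging $x$ and $y$, a function $\psi_2$ for $f_2$. Both are defined on $B(2\sigma)$. Their sum is at most $-s/8$ outside $B(s/4)$. On the interior of $B(t_1,t_2)$ we can therefore define a psh function $v\le0$ by
$$v=\max\big((\psi_1+\psi_2)\circ g,\,-s/8\big)\ \text{ on }g^{-1}(B(s/2)),\qquad v=-s/8\ \text{ elsewhere}.$$
By Lemma~\ref{Lem:Harnack} and the assumption on the volume, there is a point of $g(B(\tau))\cap B(\sigma)$ where both $\psi_i$ are at least $-C\sqrt\theta\,s$. So $\sup_{B(\tau)}v\ge-C\sqrt\theta\,s$. A second application of Lemma~\ref{Lem:Harnack} gives $w\in\pi(B(\tau))$ such that
\begin{equation}\label{Eq:vLow}
v_*(w)\ge-C\sqrt\theta\,s.
\end{equation}

Put $u=\log\max(|x\circ g|,|y\circ g|)$. Wherever $u^*>s/4$, we have $v_*\le-s/8$. Suppose that $u^*(w')>s/4$ for some $w'\in\pi(B(t_1-3,t_2-3))$. The disc $\zeta\mapsto w+\zeta(w'-w)$, $|\zeta|<8$, lies in the interior of $\pi(B(t_1,t_2))$. By the maximum principle, every circle $|\zeta|=\varrho$ with $1\le\varrho<8$ contains a point where $u^*>s/4$, and hence where $v_*\le -s/8$. Beurling's projection theorem \cite[Chapter 3]{Ahl} gives $v_*(w)\le-cs$ for an absolute constant $c>0$. This contradicts \eqref{Eq:vLow} if $\theta$ is small enough.
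\end{proof}

\section{Walls and the homomorphism}\label{Sec:Walls}
We put
$$\delta=\frac{\theta}{2C_2},\qquad L=\max\Big(\log\frac2{\delta^2},\ \log\frac{2C_3}{\delta}\Big).$$
We fix three integers $E_1,E_2,E_3$, congruent to $-1$ modulo $k$, such that $E_1$, $E_2/E_1$ and $E_3/E_2$ are all at least $16e^{2L}$. In particular $E_1\ge8/\delta$. Let $\nu_1,\nu_2,\dots$ be the periodic sequence $E_1,E_2,E_3,E_1,\dots$, and write $\nu_i=kd_i-1$.

\subsection{An infinite H\'enon word}\label{SubSec:Word}
Given numbers $\varepsilon_i\in(0,1]$, we define regular functions on $X$ by $(x_0,x_1,z_0)=(x,y,z)$ and
$$z_i=z_{i-1}+\varepsilon_ix_i^{d_i},\qquad x_{i+1}=p(z_i)/x_i.$$
The map $h_i=(x_i,x_{i+1},z_i)$ is an element of $\Gamma$ with $|J_{h_i}|=1$. For $i$ even, it is a product of shears, which alternately preserve $y$ and $x$, and it preserves $\omega$.

The $\varepsilon_i$ are chosen in stages. At stage $n$, we put $N=4n^2$, and $\varepsilon_1,\dots,\varepsilon_N$ have been chosen. We write $O_n(1)$ for a quantity bounded in terms of these data. We then choose a scale $r=r_n\ge 4^n$, and put
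$$\rho=\delta r,\qquad\sigma=2^{-n}r,\qquad\sigma'=n^2\sigma.$$
We take $r$ so large that $h_i(K)\subset B(\sigma)$ for $i\le N$, and that each of the finitely many errors $O_n(1)$ below is smaller than $\sigma$. All later $\varepsilon_i$ are taken so small that the $h_{2l}$ converge in $\Gamma$ to an automorphism $F$ satisfying
\begin{equation}\label{Eq:Fclose}
|x\circ F-x_N|\le1\quad\text{on }h_i^{-1}(B(r)),\ \text{ for all }i<N.
\end{equation}
This is possible since $\Gamma$ is completely metrisable, and since $h_{2l+2}$ tends to $h_{2l}$ when $\varepsilon_{2l+1}$ and $\varepsilon_{2l+2}$ tend to $0$.

From now on $n$ is large. Note that $\sigma'/r\to0$.

Write $\lambda_i=\log^+|x_i|$. For $1\le i<N$, we have on $X$
\begin{align}
\lambda_{i\pm1}&\le\max(\nu_i\lambda_i,\lambda_{i\mp1})+O_n(1),\label{Eq:R1}\\
\max(\lambda_{i-1},\lambda_{i+1})&\ge\nu_i\lambda_i-O_n(1).\label{Eq:R2}
\end{align}
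Indeed, where $|x_{i-1}|=e^s$ and $|x_i|=e^t$ with $s,t\ge0$, we have $|z_{i-1}|\le Ce^{(s+t)/k}$, and so $|x_{i+1}|\le C\max(e^s,e^{\nu_it})$. The maximum principle extends this bound to the whole box, which gives one half of \eqref{Eq:R1}. The other half is symmetric. For \eqref{Eq:R2}, note that one of $|z_{i-1}|$, $|z_i|$ is at least $\varepsilon_i|x_i|^{d_i}/2$.

By induction we obtain a \emph{propagation rule}: at a point where $\lambda_i\ge\max(\lambda_{i-1},\sigma)$, we have
$$\lambda_j=\nu_i\cdots\nu_{j-1}\lambda_i+O_n(1)\quad\text{for }i<j\le N.$$
The symmetric rule holds towards smaller indices.

\subsection{Walls and their sides}
\begin{definition}
A \emph{wall} (at stage $n$) is a sequence $W=(\alpha_j)_{|j|\le n}$ of the form $\alpha_j=h_{i+j}\circ g$, where $g\in\Gamma$ and $n\le i<N-n$. It is \emph{admissible} if $\alpha_0(K)\subset B(\sigma)$. For $f\in\F$, we put
$$M_j(f,s)=\mu\big(f,\alpha_j^{-1}(B(s))\big),\qquad M_j(f)=M_j(f,r),\qquad m_j(f)=M_j(f,\rho).$$
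The \emph{sides} of $W$ are
\begin{align*}
W^+&=\{f\in\F\mid j\mapsto M_j(f)\text{ is strictly decreasing}\},\\
W^-&=\{f\in\F\mid j\mapsto M_j(f)\text{ is strictly increasing}\}.
\end{align*}
\end{definition}
When working with one wall, we shift the indices. Thus $x_j,x_{j+1}$ are the first two components of $\alpha_j$, and $\nu_j$ is the exponent between $\alpha_{j-1}$ and $\alpha_j$.

\begin{lemma}\label{Lem:Convex}
For every wall, $f\in\F$, $|j|<n$ and $s,s'\in\{\rho,r\}$, the following hold:
\begin{enumerate}[$(1)$]
\item $2M_j(f,s)<M_{j-1}(f,s')+M_{j+1}(f,s')$.
\item $M_j(f,s)\le\frac4{\nu_j}M_{j-1}(f,s)+\frac4{\nu_{j+1}}M_{j+1}(f,s)+\big(1-\frac4{\nu_j}-\frac4{\nu_{j+1}}\big)M_j(f,\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the propagation rule, $(x_{j-1},x_{j+2})\colon X\to\C^2$ is proper, hence finite. Let $\Pi(a,b)$ be the preimage of the bidisc of radii $(e^a,e^b)$. By \eqref{Eq:R1}, the set $\alpha_j^{-1}(B(s))$ lies in the interior of $\Pi(2\nu_js,2\nu_{j+1}s)$. With $a=\frac12\nu_j\nu_{j+1}s'$, the propagation rule gives
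$$\Pi(a,0)\subset\alpha_{j+1}^{-1}(B(s')),\quad\Pi(0,a)\subset\alpha_{j-1}^{-1}(B(s')),\quad\Pi(0,0)\subset\alpha_j^{-1}(B(\sigma)).$$
We now use the convexity of $(a,b)\mapsto\mu(f,\Pi(a,b))$. For $(1)$, the midpoint of $(a,0)$ and $(0,a)$ dominates $(2\nu_js,2\nu_{j+1}s)$, because $E_1s'\ge8s$. For $(2)$, take $s'=s$ and the weights $4/\nu_{j+1}$ and $4/\nu_j$ on these two points, with the remaining weight on $(0,0)$.
\end{proof}

In particular, $j\mapsto M_j(f)$ is strictly convex. Taking $(s,s')=(r,\rho)$ in $(1)$, and using $m_j\le M_j$, we obtain for $|j|\le n-2$:
\begin{equation}\label{Eq:Interlace}
M_{j+1}(f)<m_j(f)\ \text{ if }f\in W^+,\qquad M_{j-1}(f)<m_j(f)\ \text{ if }f\in W^-.
\end{equation}

\begin{lemma}\label{Lem:WallTrap}
Let $W$ be a wall, $f^\pm\in W^\pm$ and $|j|\le n-2$. Let $\beta\in\Gamma$, $\tau\ge\sigma_1$ and $t_1,t_2\ge2\tau$. Suppose that $\vol\big(B(\sigma')\cap\alpha_j\beta^{-1}(B(\tau))\big)>2e^{-\sigma'}$, and that $S=\beta^{-1}(B(t_1,t_2))$ satisfies $\mu(f^\pm,S)\le m_j(f^\pm)$ for both signs. Then
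$$\alpha_j\beta^{-1}(B(t_1-3,t_2-3))\subset B(r)\quad\text{and}\quad\max(t_1,t_2)<r.$$
\end{lemma}
\begin{proof}
Put $s=r/C_2$, so that $\theta s=2\rho$. By \eqref{Eq:R1}, the tube $\alpha_j^{-1}(B(s,2\sigma'))$ is contained in $\alpha_{j+1}^{-1}(B(r))$. By \eqref{Eq:Interlace}, $\log|f^+|$ is less than $m_j(f^+)$ on this tube, and $m_j(f^+)<M_j(f^+,\theta s)$. The symmetric statement holds for $f^-$.

We can thus apply Proposition~\ref{Prop:Trap} to $f^\pm\circ\alpha_j^{-1}$ and $g=\alpha_j\beta^{-1}$, with $\sigma'$ in place of $\sigma$. It gives $g(B(t_1-3,t_2-3))\subset B(s/4)$. By Lemma~\ref{Lem:NoShrink}, $\max(t_1,t_2)\le3+r/4$.
\end{proof}

A \emph{test box} of \emph{size} $\max(t_1,t_2)$ is a set $\beta^{-1}(B(t_1,t_2))$, where $\beta\in\Gamma$ satisfies $\beta(K)\subset B(\sigma')$ and $t_1,t_2\ge2\sigma'$. If $W$ is admissible, \eqref{Eq:R1} gives $\alpha_j(K)\subset B(\sigma')$ for $|j|\le10$. So the sets $\alpha_j^{-1}(B(r))$ are test boxes for these $j$. Moreover, for every test box the volume condition of Lemma~\ref{Lem:WallTrap} holds with $\tau=\sigma'$, by \eqref{Eq:Vol} applied to $\alpha_j(K)$. This yields:

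\begin{corollary}\label{Cor:Test}
Let $W$ be admissible, $f^\pm\in W^\pm$ and $|j|\le10$. Every test box $S$ of size $r$ satisfies $\mu(f^+,S)>m_j(f^+)$ or $\mu(f^-,S)>m_j(f^-)$.
\end{corollary}

\begin{proposition}[Admissible walls do not cross]\label{Prop:NoCross}
If $W$ and $V$ are admissible, one of the four sets $W^\pm\cap V^\pm$ is empty.
\end{proposition}
\begin{proof}
For $|i|\le2$, let $S_i=\alpha_i^{-1}(B(r))$, and let $T_i$ be the corresponding boxes of $V$. Say that a test box $S$ of size $r$ is \emph{close to $S_i$} if there are $f^+\in W^+$ and $f^-\in W^-$ with $\mu(f^\pm,S)\le\mu(f^\pm,S_i)$.

Such a box is close to at most two of the $S_i$. Otherwise it is close to $S_i$ and $S_{i'}$ with $i\ge i'+2$. Take $f^+$ from the index $i$ and $f^-$ from the index $i'$. By \eqref{Eq:Interlace}, we get $\mu(f^\pm,S)<m_{i-1}(f^\pm)$, which contradicts Corollary~\ref{Cor:Test}.

Among the $25$ pairs $(i,j)$, there are thus at most $10$ with $T_j$ close to $S_i$. Likewise, there are at most $10$ with $S_i$ close to $T_j$. Choose a pair of neither kind. Then there is a side of $W$ all of whose elements satisfy $\mu(f,T_j)>\mu(f,S_i)$. There is also a side of $V$ all of whose elements satisfy the opposite strict inequality. These two sides are disjoint.
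\end{proof}

In the next two lemmas, the functions are fixed while $n$ grows.

\begin{lemma}\label{Lem:Growth}
Let $f\in\F$. For $n$ large, every admissible wall satisfies the following, for $|j|\le8$ and $s\in\{\rho,r\}$.
\begin{enumerate}[$(1)$]
\item $m_j(f)\ge e^{-L}r$.
\item If $f\in W^-$, then $M_{j+1}(f,s)\ge\frac{\nu_{j+1}}{16}M_j(f,s)$. If $f\in W^+$, then $M_{j-1}(f,s)\ge\frac{\nu_j}{16}M_j(f,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $f$ is not constant on $K$, and $\alpha_j(K)\subset B(\sigma')$. So Corollary~\ref{Cor:Schwarz}$(1)$ bounds $m_j(f)$ from below by $\rho/C_3$ minus a constant depending on $f$. This gives $(1)$.

Corollary~\ref{Cor:Schwarz}$(2)$, with $A=\alpha_j(K)$, then gives $M_j(f,\sigma)\le\frac14m_j(f)$ for $n$ large. If $f\in W^-$, we have $M_{j-1}(f,s)\le M_j(f,s)$ by \eqref{Eq:Interlace}. As $\nu_j\ge8$, Lemma~\ref{Lem:Convex}$(2)$ yields $\frac14M_j(f,s)\le\frac4{\nu_{j+1}}M_{j+1}(f,s)$. The other case is symmetric.
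\end{proof}

Admissibility is not invariant under $\Gamma$. The following result makes up for this. It is the reason why we need $\Sigma$ to be non-displaceable, and the walls to be long.

\begin{lemma}\label{Lem:Gap}
Let $f^+,f^-\in\F$ and let $K'\subset X$ be compact. For $n$ large, every admissible wall with $f^\pm\in W^\pm$ satisfies $\alpha_0(K')\subset B(\sigma)$.
\end{lemma}
\begin{proof}
In this proof, $C'$ denotes constants that may depend on $p$, $E_3$ and $f^\pm$, but not on $n$ or $W$. Let $j=\pm(n-2)$. By Lemma~\ref{Lem:Anchor}, there is $a\in\Sigma$ with $\alpha_j(a)\in\Sigma$. Both $\alpha_0(a)$ and $\alpha_j(a)$ lie in $B(\sigma)$. By \eqref{Eq:R2}, so does $\alpha_l(a)$ for every $l$ between $0$ and $j$.

By Cauchy's estimates, $\alpha_0$ is $e^{C\sigma}$-Lipschitz on a fixed neighbourhood of $\Sigma$. The transitions $(\alpha_l\alpha_{l-1}^{-1})^{\pm1}$ are restrictions of polynomial maps of $\C^3$ with bounded degrees and coefficients. They are therefore $e^{C'\sigma}$-Lipschitz within distance $1$ of $B(\sigma)$. By induction on $l$, there is a ball $\Delta\subset K$, of centre $a$ and radius $e^{-C'n\sigma}$, whose image under $\alpha_j$ lies within distance $1$ of $\Sigma$.

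The function $\log|J_{\alpha_j}|=\log|J_{\alpha_0}|$ is pluriharmonic. It is at most $C\sigma$ on a fixed neighbourhood of $\Sigma$, and at least $-C$ at some point of $\Sigma$. By Harnack's inequality it is at least $-C\sigma$ on $\Delta$. Hence
$$\vol(\alpha_j(\Delta))\ge e^{-C'n\sigma}>2e^{-\sigma'}.$$
The order of vanishing of $f^\pm-f^\pm(a)$ at $a$ is bounded for $a\in\Sigma$. By compactness, the oscillation of $f^\pm$ on $\Delta$ is at least $e^{-C'n\sigma}$. Corollary~\ref{Cor:Schwarz}$(1)$ gives
$$m_j(f^\pm)\ge\rho/C_3-C'n\sigma,$$
and this tends to infinity with $n$.

Fix $t\ge2\sigma_1$ with $K'\subset B(t-3)$. For $n$ large, Lemma~\ref{Lem:WallTrap} applies with $\beta=\mathrm{id}$, $\tau=\sigma_1$ and $t_1=t_2=t$. It shows that $\alpha_j(K')\subset B(r)$ for both values $j=\pm(n-2)$.

Suppose that $\max(\lambda_0,\lambda_1)>\sigma$ at a point of $K'$. By the propagation rule, one of $\lambda_{n-1}$, $\lambda_{2-n}$ is at least $E_1^{n-2}\sigma-O_n(1)>r$ at this point. This is impossible.
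\end{proof}

\subsection{Counting walls}
We write $W\prec V$ if $W^+\cup V^-=\F$. This relation is transitive. A \emph{chain} is a sequence $W_1\prec\dots\prec W_l$ of admissible walls. Given a chain, each $f\in\F$ is on the positive side of an initial segment of it, and on the negative side of all the remaining walls except at most one.

For $P,Q\subset\F$, let $c_n(P,Q)$ be the supremum of the lengths of the chains all of whose walls satisfy $P\subset W^-$ and $Q\subset W^+$. We omit the braces around singletons.

\begin{lemma}\label{Lem:Finite}
For $f,f'\in\F$ and $n$ large, $c_n(f,f')$ is finite.
\end{lemma}
\begin{proof}
For a wall $W$ of a chain counted by $c_n(f,f')$, put $a_j=M_j(f)$, $b_j=M_j(f')$, and
$$I(W)=[a_{-3}-b_{-3},\ a_3-b_3].$$
By Lemma~\ref{Lem:Growth}, for $|j|\le5$ these numbers are positive, and at each step $a_j$ increases and $b_j$ decreases by more than $10$.

For $t\in I(W)$, the function $f_t=f+e^tf'$ satisfies
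$$M_5(f_t)\ge a_5-1>a_4+1\ge M_4(f_t).$$
In the same way, $M_{-5}(f_t)>M_{-4}(f_t)$. So $f_t$ is non-constant and lies on neither side of $W$. It follows that the intervals $I(W)$ attached to the walls of the chain are pairwise disjoint.

Suppose that $I(W)$ lies to the left of $I(V)$, and denote the numbers attached to $V$ by $a'_j,b'_j$. Apply Corollary~\ref{Cor:Test} to $W$ at the index $2$, the test box being the box of $V$ of index $-1$. With \eqref{Eq:Interlace}, this gives $a'_{-1}>a_1$ or $b'_{-1}>b_3$. In the second case,
$$a'_{-1}>b'_{-1}+(a_3-b_3)>a_3.$$
So $a'_{-1}>a_{-1}+1$ in both cases. Symmetrically, $b_1>b'_1+1$.

Let $A=\max(\mu(f,B(r)),\mu(f',B(r)),0)$. By Corollary~\ref{Cor:Test}, applied at the index $0$ to the test box $B(r)$, each wall of the chain satisfies $a_{-1}<A$ or $b_1<A$. The chain thus has at most $2A+2$ walls.
\end{proof}

We define $q_n(f,f')=c_n(f,f')-c_n(f',f)$ when both terms are finite, and $q_n(f,f')=0$ otherwise.

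\begin{proposition}\label{Prop:Cocycle}
Let $f_1,f_2,f_3\in\F$ and $g\in\Gamma$. For $n$ large, the following hold:
\begin{enumerate}[$(1)$]
\item $q_n(f_1\circ g,f_2\circ g)=q_n(f_1,f_2)$.
\item $|q_n(f_1,f_2)+q_n(f_2,f_3)-q_n(f_1,f_3)|\le9$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)$ Composition with $g$ permutes the walls, and is compatible with the sides and with $\prec$. By Lemma~\ref{Lem:Gap} with $K'=g(K)$, it sends every admissible wall that has $f_1$ and $f_2$ on opposite sides to an admissible wall. So $c_n(f_1\circ g,f_2\circ g)\ge c_n(f_1,f_2)$. Using $g^{-1}$ gives equality, and the same holds with $f_1$ and $f_2$ exchanged.

$(2)$ Put $a=c_n(f_1,\{f_2,f_3\})$ and $b=c_n(\{f_1,f_3\},f_2)$. We claim that
\begin{equation}\label{Eq:Tripod}
a+b-2\le c_n(f_1,f_2)\le a+b+1.
\end{equation}
For the upper bound, cut a chain at the position of $f_3$.

The lower bound is clear if $a\le1$ or $b\le1$. Otherwise, take chains $W_1\prec\dots\prec W_a$ and $V_1\prec\dots\prec V_b$ that realise $a$ and $b$. We have
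$$f_1\in W_a^-\cap V_1^-,\qquad f_3\in W_a^+\cap V_1^-,\qquad f_2\in W_a^+\cap V_1^+.$$
By Proposition~\ref{Prop:NoCross}, $W_a^-\cap V_1^+$ is empty. If $f\in\F$ does not belong to $W_{a-1}^+$, then $f\in W_a^-$, so $f\notin V_1^+$, and thus $f\in V_2^-$. Hence $W_{a-1}\prec V_2$. The two chains can be concatenated after removing $W_a$ and $V_1$, which proves \eqref{Eq:Tripod}.

For $\{i,j,l\}=\{1,2,3\}$, put $t_i=c_n(f_i,\{f_j,f_l\})-c_n(\{f_j,f_l\},f_i)$. By \eqref{Eq:Tripod}, each $q_n(f_i,f_j)$ differs from $t_i-t_j$ by at most $3$. This gives $(2)$.
\end{proof}

\subsection{The word cannot be read backwards}
We now evaluate $q_n$ on the automorphism $F$ of $\S\ref{SubSec:Word}$.

\begin{proposition}\label{Prop:Value}
Let $f=x$ and $f'=x\circ F$. For $n$ large, $c_n(f,f')\ge n$ and $c_n(f',f)=0$.
\end{proposition}
\begin{proof}
Put $D_i=\nu_1\cdots\nu_i$, with $D_0=1$, and $D=D_{N-1}$. Write $B_i(s,t)=h_i^{-1}(B(s,t))$. For $0\le i<N$ and $\sigma\le s,t\le r$, we obtain from \eqref{Eq:Fclose} and \eqref{Eq:R1}
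\begin{equation}\label{Eq:Explicit}
\begin{aligned}
\mu(f,B_i(s,t))&\le D_i\max(s,t/\nu_i)+O_n(1),\\
\mu(f',B_i(s,t))&\le\frac D{D_i}\max(t,s/\nu_{i+1})+O_n(1),
\end{aligned}
\end{equation}
where $\nu_0=E_3$. By the propagation rule, both are equalities when $s=t$.

Choose $n$ consecutive disjoint intervals of $2n+1$ indices in $[0,N-1]$. With $g=\mathrm{id}$, they define admissible walls. By \eqref{Eq:Explicit}, each of these has $f$ on its negative side and $f'$ on its positive side. For every element of $\F$, the sequence $i\mapsto\mu(\,\cdot\,,B_i(r,r))$ is strictly convex, by Lemma~\ref{Lem:Convex}. So these walls form a chain, and $c_n(f,f')\ge n$.

Suppose now that an admissible wall $W$ satisfies $f\in W^+$ and $f'\in W^-$. We reverse its numbering, and put $a_j=m_{-j}(f)$ and $b_j=m_{-j}(f')$. Then $a_j$ increases and $b_j$ decreases with $j$. Let $\nu'_j$ be the exponent between the new indices $j-1$ and $j$. The sequence $(\nu_j')$ runs periodically through $E_3,E_2,E_1$. Define
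$$\xi_j=\log\frac{a_j}r,\qquad\eta_j=\log\frac{rD}{b_j},\qquad\ell_i=\log D_i.$$
We claim that the following hold for $|j|\le6$.
\begin{enumerate}[$(i)$]
\item There is no $i\in[1,N-1]$ with $\xi_j\ge\ell_{i-1}+L$ and $\eta_j\le\ell_i-L$.
\item There is no $i\in[0,N-1]$ with $\xi_{j-1}\le\ell_i-L$ and $\eta_j\ge\ell_i+L$.
\item Both $\xi_j-\xi_{j-1}$ and $\eta_j-\eta_{j-1}$ are at least $\log(\nu'_j/16)\ge2L$.
\item $\xi_j\ge L$ and $\eta_j\le\ell_{N-1}-L$.
\end{enumerate}

Assertions $(iii)$ and $(iv)$ follow from Lemma~\ref{Lem:Growth}. For $(i)$, consider the test box $B_i(r/\nu_i,r)$, which has size $r$. By \eqref{Eq:Explicit}, we have $\log|f|\le2rD_{i-1}$ and $\log|f'|\le2rD/D_i$ on it. We then apply Corollary~\ref{Cor:Test}.

For $(ii)$, return for a moment to the original numbering of $W$, and let $l-1,l$ be the two indices concerned. The test box $S=\alpha_l^{-1}(B(\rho/(2\nu_l),\rho/2))$ has size $\rho/2$. By \eqref{Eq:R1}, it lies in both $\alpha_{l-1}^{-1}(B(\rho))$ and $\alpha_l^{-1}(B(\rho))$. Hence $\mu(f,S)\le a_{j-1}$ and $\mu(f',S)\le b_j$. If $(ii)$ fails for some $i$, these two numbers are at most
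$$A_2=\tfrac12\delta^2rD_i\quad\text{and}\quad A_1=\tfrac12\delta^2rD/D_i$$
respectively. Put $s=\rho/(2C_2)$, so that $\theta s=\delta^2r$. By \eqref{Eq:Explicit} and \eqref{Eq:Vol}, Proposition~\ref{Prop:Trap} applies to $f'\circ h_i^{-1}$, $f\circ h_i^{-1}$ and $g=h_i\alpha_l^{-1}$, with $\sigma'$ in place of $\sigma$ and $\tau$. Together with Lemma~\ref{Lem:NoShrink}, it gives $\rho/2-3\le C_2s/4=\rho/8$, which is absurd. The claim is proved.

Let $|j|\le5$. By $(iv)$, there is a largest $i=i(j)\in[1,N-1]$ such that $\ell_{i-1}\le\xi_j-L$. By $(i)$, we have $\eta_j>\ell_i-L$. Then $i<N-1$ by $(iv)$, so $\xi_j<\ell_i+L$ by maximality. Now $(iii)$ gives $\xi_{j-1}<\ell_i-L$ and $\eta_{j+1}>\ell_i+L$. Applying $(ii)$ at $j$ and at $j+1$, we find $\eta_j<\ell_i+L$ and $\xi_j>\ell_i-L$. We have thus shown that
$$|\xi_j-\ell_{i(j)}|<L\quad\text{and}\quad|\eta_j-\ell_{i(j)}|<L.$$

By $(iii)$, $i(j)>i(j-1)$. An index strictly between these two would contradict $(ii)$, since consecutive $\ell_i$ differ by at least $2L$. So $i(j)=i(j-1)+1$, and
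$$\log\nu_{i(j)}=\ell_{i(j)}-\ell_{i(j-1)}>\xi_j-\xi_{j-1}-2L\ge\log\frac{\nu'_j}{16e^{2L}}.$$
By the choice of $E_1,E_2,E_3$, this means that $\nu_{i(j)}\ge\nu'_j$.

Choose $j\in\{0,1,2\}$ with $\nu'_j=E_3$. Then $\nu_{i(j)}=E_3$, so $\nu_{i(j+1)}=E_1$. But $\nu'_{j+1}=E_2>E_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{Thm:Dan}$ and $\ref{Thm:Plane}$]
$(1)$ For $g\in\Gamma$ and $f\in\F$, let $\Phi(g)\in\mathcal{A}$ be the class of the sequence $(q_n(f,f\circ g))_n$. By Proposition~\ref{Prop:Cocycle}, the following equalities hold modulo bounded sequences, for $f'\in\F$ and $g'\in\Gamma$:
\begin{align*}
q_n(f,f\circ g)&=q_n(f,f')+q_n(f',f'\circ g)+q_n(f'\circ g,f\circ g)=q_n(f',f'\circ g),\\
q_n(f,f\circ gg')&=q_n(f,f\circ g')+q_n(f\circ g',f\circ gg')=q_n(f,f\circ g')+q_n(f,f\circ g).
\end{align*}
So $\Phi(g)$ does not depend on $f$, and $\Phi\colon\Gamma\to\mathcal{A}$ is a homomorphism. If $g$ has a first integral, we can take it for $f$, and we get $\Phi(g)=0$.

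In each case, $G$ is a closed connected subgroup of $\Gamma$. For Theorem~\ref{Thm:Plane}, connectedness follows by conjugating with homotheties, which joins each element to its linear part. The group $G$ contains the shears used in $\S\ref{SubSec:Word}$, as they lie in one-parameter subgroups preserving $\omega$. It therefore contains $F$, and $\Phi(F)\neq0$ by Proposition~\ref{Prop:Value}. The kernel of $\Phi$ in $G$ is thus a proper normal subgroup with abelian quotient. It is non-trivial, since it contains the shears.

$(2)$ Let $H\subset G$ be the subgroup in the statement. It is proper by $(1)$. The set of elements having a first integral is the projection of a closed subset of the Polish space $G\times\F$. So $H$ is analytic, and has the Baire property. If $H$ were not meagre, it would be open by Pettis' theorem, which is impossible because $G$ is connected. The relation $g^{-1}g'\in H$ is then meagre in $G\times G$, by the Kuratowski--Ulam theorem. By Mycielski's theorem, it has $2^{\aleph_0}$ classes. These three theorems can be found in \cite{Kec}.

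$(3)$ Let $V\ne0$ be a complete holomorphic vector field of divergence zero. The $1$-form $\iota_V\omega$ is closed, and $X$ is simply connected. So $\iota_V\omega=df$ for some $f\in\F$, and $f$ is a first integral of the flow of $V$. Every finite product of the time-one maps in the statement thus lies in the meagre subgroup $H$.
\end{proof}

\end{document}
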